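\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\isom}{\simeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

\begin{document}

\title{Automorphisms mapping a point into a Veronese variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14Q20; Secondary 11U05}
\keywords{automorphism, Veronese embedding, Hilbert's tenth problem, undecidability}

\begin{abstract}
Poonen proved that, for a certain smooth projective variety $X$ and point $x$,
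no algorithm can tell which smooth subvarieties of $X$ meet the orbit of $x$
under $\Aut X$.
We give a short proof in which the subvarieties are explicit Veronese
embeddings of one projective space.
It uses neither Bertini's theorem nor resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

\begin{theorem}[Poonen \cite{Poonen2011}]
\label{T:main}
The following problem admits no algorithm.
The input is a nice complex variety $X$ together with a closed point $x$
and a nice subvariety $Z$, and the question is whether $\sigma x \in Z$
for some $\sigma \in \Aut X$.
\end{theorem}
\noindent
As in \cite{Poonen2011}, a variety over a field is called \defi{nice} if it is
smooth, projective, and geometrically integral,
and an \defi{algorithm} is a Turing machine.
The input is specified by equations over a finitely generated subfield of $\C$,
itself given by generators and relations.
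Only rational coefficients will occur below.

Our purpose is to give a simpler proof of this theorem and of its strong form,
in which only $Z$ varies \cite[Theorem~1.2]{Poonen2011}.
The strong form is the following statement without its last sentence,
which our construction gives for free.

\begin{theorem}
\label{T:fixed}
One can choose a nice $\Q$-variety $X$ satisfying $\Aut X = \Aut X_\C$
and a point $x \in X(\Q)$ so that no algorithm decides,
for a nice $\Q$-subvariety $Z \subseteq X$,
whether $\sigma x \in Z$ for some $\sigma \in \Aut X$.
This remains true if $Z$ is required to be isomorphic to $\PP^m_\Q$,
for a suitable fixed $m$.
\end{theorem}

As in the original proof, the source of undecidability is
the negative answer to Hilbert's tenth problem,
due to Davis, Putnam, Robinson, and Matiyasevich \cite{DPR1961,Matiyasevich1970}.
We use it in this form:
\begin{quote}
(H10)\; There are $m,d \ge 1$ such that no algorithm decides whether a given
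$f \in \Z[t_1,\ldots,t_m]$ of total degree at most $d$ has a zero in $\Z^m$.
\end{quote}
Indeed, their theorem says that every recursively enumerable set of
natural numbers consists of the $k$ for which some fixed integer polynomial
$g(k,t_1,\ldots,t_m)$ has a zero in natural numbers $t_i$,
or equally well (for another $g$, by the four squares theorem) in integers.
Taking a nonrecursive set gives (H10).

\begin{remark}
The only earlier proof known to us is Poonen's;
we refer to its arXiv version of February 2009.
It begins by blowing up finitely many points on a power of an elliptic curve,
so that the orbit of $x$ becomes the set of integer points of an affine chart
in an exceptional divisor.
We keep this idea.
Section~\ref{S:blowup} is a variant of \cite[\S\S2--3]{Poonen2011}
with a simpler choice of points, which is possible because we do not need
to determine $\Aut X$.

The harder part of \cite{Poonen2011} is to make $Z$ nice.
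There the equation $f=0$ is first replaced by a smooth affine hypersurface,
using Bertini's theorem.
Next, an effective resolution of singularities at infinity is extended to a
blowup over $\Z$, and the result is re-embedded so as to preserve
the integer points.
Finally, to keep $X$ fixed, the complexity of these resolutions is bounded
in families.
We replace all three steps by one formula, \eqref{E:phi} below.
The point is that $Z$ need not resemble the hypersurface $f=0$:
it can be $\PP^m$, with $f$ entering only through the embedding.
\end{remark}

\begin{remark}
Bell \cite[Remark~3.3]{Bell2026}, treating a related undecidable problem for
an endomorphism of affine space, obtains smooth subvarieties by passing from
a hypersurface to the graph of its equation.
Our $Z$ is also a graph, but over a Veronese variety,
so that it is smooth at infinity as well.
\end{remark}

\begin{remark}
A negative answer to Hilbert's tenth problem over $\Q$ has been announced
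recently \cite{OpenAI2026,BB2026}.
Combined with the reduction to nice varieties in \cite{Poonen2009},
it would give another route to Theorem~\ref{T:main},
in which only the origin is blown up and the orbit is $\PP^n(\Q)$.
That route rests on much deeper results, and we use none of them.
\end{remark}

\section{A blowup with an orbit of integer points}
\label{S:blowup}

Let $n \ge 1$, and define
\[
  \Lambda := \{(1:a_1:\cdots:a_n) : a_1,\ldots,a_n \in \Z\} \subset \PP^n(\Q).
\]

Let $E$ be the elliptic curve $v^2=u^3+u+1$ over $\Q$, and let $P=(0,1)$.
A curve with complex multiplication has an algebraic integer as its
$j$-invariant \cite[Theorem~II.6.1]{Silverman1994},
while $j(E)=6912/31$; thus $\End E_\C = \Z$.
Nonzero torsion points of $E(\Q)$ have integer coordinates
\cite[Corollary~VIII.7.2]{Silverman2009},
while $2P=(1/4,-9/8)$; thus $P$ has infinite order.

Let $A=E^{n+1}$, with factors numbered $0,\ldots,n$.
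For $1 \le i \le n$, let $P_i \in A(\Q)$ have $P$ in position $i$
and $0$ in the other positions.
Let $\pi \colon X \to A$ be the blowup of
\[
  S := \{0,P_1,\ldots,P_n\}.
\]
Then $X$ is a nice $\Q$-variety.
The divisor $D:=\pi^{-1}(0)$ is the space of lines in $T_0A=(T_0E)^{n+1}$,
so a basis of $T_0E$ identifies $D$ with $\PP^n$.
Put $x:=(1:0:\cdots:0) \in D$.
If $M \in \GL_{n+1}(\Z)$, acting on $A$, preserves $S$,
then it lifts to an automorphism of $X$.
The lift acts on $D$ through the derivative of $M$ at $0$, which is $M$ itself,
so it sends $x$ to the point given by column $0$ of $M$.

\begin{lemma}
\label{L:orbit}
We have $\Aut X = \Aut X_\C$ and $D \cap \{\sigma x : \sigma \in \Aut X\} = \Lambda$.
\end{lemma}

\begin{proof}
Let $\sigma \in \Aut X_\C$.
A rational map from a smooth variety to an abelian variety is a morphism
\cite[Theorem~3.1]{Milne1986}.
Applying this to $\alpha:=\pi\sigma\pi^{-1}$ and to its inverse shows that
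$\alpha$ is an automorphism of the variety $A_\C$.
It preserves $S$, since $\pi\sigma=\alpha\pi$ and $S$ is the set of points
over which $\pi$ has positive-dimensional fibers.
A morphism of abelian varieties is a homomorphism followed by a translation
\cite[Corollary~2.2]{Milne1986}, and $\End E_\C=\Z$, so
\[
  \alpha(z) = Mz + \alpha(0) \qquad \text{with $M \in \GL_{n+1}(\Z)$ and $\alpha(0) \in S$.}
\]
Hence $\alpha$ is defined over $\Q$, and so is its lift $\sigma$.

Suppose that $\sigma x \in D$.
Then $\alpha(0)=0$, so $M$ permutes $P_1,\ldots,P_n$.
Since $P$ has infinite order, $M$ permutes the corresponding
standard basis vectors $e_1,\ldots,e_n$ of $\Z^{n+1}$.
So row $0$ of $M$ has the form $(c,0,\ldots,0)$,
and $c=\pm1$ because $c$ divides $\det M$.
Therefore $\sigma x$, which is given by column $0$ of $M$, lies in $\Lambda$.

Conversely, for $a_1,\ldots,a_n \in \Z$, the automorphism
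\[
  (z_0,z_1,\ldots,z_n) \longmapsto (z_0,\; z_1+a_1z_0,\; \ldots,\; z_n+a_nz_0)
\]
of $A$ fixes each point of $S$, and its lift sends $x$ to $(1:a_1:\cdots:a_n)$.
\end{proof}

\section{Integer points on Veronese varieties}
\label{S:veronese}

Fix $m,d \ge 1$.
List the monomials of degree $2d$ in $t_0,\ldots,t_m$ as $\mu_2,\ldots,\mu_n$,
starting with $\mu_2=t_0^{2d}$; thus $n=\binom{m+2d}{m}+1$.
Given $f \in \Z[t_1,\ldots,t_m]$ of total degree at most $d$, define the forms
\[
  F := t_0^d\, f(t_1/t_0,\ldots,t_m/t_0), \qquad H := t_0^{2d}+2F^2,
\]
and the morphism
\begin{equation}
\label{E:phi}
  \phi_f := (H : F^2 : \mu_2 : \cdots : \mu_n) \colon \PP^m \longrightarrow \PP^n.
\end{equation}
Write $F^2=L(\mu_2,\ldots,\mu_n)$, where $L$ is a linear form with
integer coefficients.
Then $\phi_f$ is the Veronese embedding $\PP^m \to \PP^{n-2}$ of degree $2d$,
followed by the identification of $\PP^{n-2}$ with the linear subspace
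\begin{equation}
\label{E:linear}
  y_0 = y_2+2y_1, \qquad y_1 = L(y_2,\ldots,y_n)
\end{equation}
of $\PP^n$.
So $\phi_f$ is a closed immersion over $\Q$.
Its image $Z_f$ is isomorphic to $\PP^m_\Q$, and in particular is nice.

\begin{lemma}
\label{L:veronese}
The variety $Z_f$ meets $\Lambda$ if and only if $f$ has a zero in $\Z^m$.
\end{lemma}

\begin{proof}
If $b \in \Z^m$ is a zero of $f$, then $H(1,b)=1$ and all the other forms
in \eqref{E:phi} take integer values at $(1,b)$, so $\phi_f(1:b) \in \Lambda$.

Conversely, a point of $Z_f \cap \Lambda$ is rational,
so it equals $\phi_f(t)$ for some nonzero $t=(t_0,\ldots,t_m) \in \Q^{m+1}$.
Then $H(t) \ne 0$, and
\[
  \frac{F(t)^2}{H(t)} = \frac{F(t)^2}{t_0^{2d}+2F(t)^2}
\]
is an integer in the interval $[0,1/2]$.
Hence $F(t)=0$, and $t_0^{2d}=H(t) \ne 0$.
Each $t_0^{2d-1}t_i$ is among the monomials in \eqref{E:phi},
so $t_i/t_0 = t_0^{2d-1}t_i/H(t)$ is an integer.
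Thus $(t_1/t_0,\ldots,t_m/t_0)$ is a zero of $f$ in $\Z^m$.
\end{proof}

We also recover \cite[Corollary~4.3]{Poonen2011}, with the projective closure
prescribed up to isomorphism.

\begin{corollary}
\label{C:H10}
For suitable fixed $m$ and $n$, solvability in $\Z^n$ is undecidable
for systems of integer polynomial equations that define a subvariety of
$\Aff^n_\Q$ whose closure in $\PP^n_\Q$ is isomorphic to $\PP^m_\Q$.
\end{corollary}

\begin{proof}
Take $m$ and $d$ from (H10).
The variety $Z_f$ is cut out by \eqref{E:linear} and the quadrics in
$y_2,\ldots,y_n$ that define the Veronese variety.
Set $y_0=1$ in these equations.
The resulting open subvariety of $Z_f$ is dense, since $H(1,0,\ldots,0)>0$.
Now apply Lemma~\ref{L:veronese}.
\end{proof}

\section{Undecidability}
\label{S:undecidability}

\begin{proof}[Proof of Theorems \ref{T:fixed} and~\ref{T:main}]
Take $m$ and $d$ from (H10), let $n=\binom{m+2d}{m}+1$,
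and let $X$, $D$, $x$ be as in Section~\ref{S:blowup}.
None of these depends on $f$.
For $f \in \Z[t_1,\ldots,t_m]$ of total degree at most $d$,
regard $Z_f \isom \PP^m_\Q$ as a subvariety of $\PP^n = D \subset X$.
Lemmas \ref{L:orbit} and~\ref{L:veronese} give
\[
  \sigma x \in Z_f \text{ for some } \sigma \in \Aut X
  \quad\Longleftrightarrow\quad
  Z_f \cap \Lambda \ne \emptyset
  \quad\Longleftrightarrow\quad
  f \text{ has a zero in } \Z^m.
\]
Equations for $Z_f$ can be computed from $f$:
in a fixed projective embedding of $X$, the inclusion of $D$ is given by fixed
forms, so $Z_f$ is the image of $\PP^m$ under explicit forms,
and its ideal is found by elimination \cite[Chapter~3, \S3]{CLO2015}.
An algorithm for the problem in Theorem~\ref{T:fixed} would therefore
contradict (H10).
Since $\Aut X=\Aut X_\C$, the answers do not change when $X$, $x$, $Z_f$ are
extended to $\C$, and Theorem~\ref{T:main} follows.
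\end{proof}

\end{document}
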